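# The length of the elusiveness game on countably infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elekes, Kátay and Kocsis constructed a non-Borel property of countable graphs that can be tested without querying every pair of vertices if transfinitely many queries are allowed, but not with $\omega$ queries. We show that "every vertex has degree at least $k$" already separates the two settings for each $k\ge2$: it takes exactly $\omega+2$ queries. More generally, every ordinal $\alpha$ with $\omega\le\alpha\le\omega_1$ is the exact number of queries for some monotone Borel graph property. The property can be chosen open if and only if $\alpha$ is not the successor of a limit ordinal. We also construct a monotone graph property whose query game is undetermined at every infinite length. These results answer all five open problems of Elekes, Kátay and Kocsis.

## 1. Introduction

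**1.1. History.** Seeker wants to learn whether an unknown graph has a property $\mathcal S$. She asks about pairs of vertices one at a time, and Hider, who may invent the graph as they go, says whether the pair is an edge. The property is *elusive* if Seeker has no way of learning the answer while leaving a pair unasked. For finite graphs the notion goes back to Rosenberg [8], and the Aanderaa–Karp–Rosenberg Conjecture predicts that all nontrivial monotone properties are elusive.

Csernák and Soukup [3] introduced a transfinite version of the game for infinite vertex sets. They showed that the conjecture fails there. In particular, the property
$$\mathcal D_k:\quad\text{every vertex has degree at least }k$$
is not elusive for any $k\ge1$.

Elekes, Kátay and Kocsis [4] studied the game on $\mathbb N$ stopped after $\omega$ turns, and called a property *$\infty$-elusive* if Seeker has no winning strategy in it. They proved that $\mathcal D_1$ is not $\infty$-elusive. Their main theorem gives a property that is $\infty$-elusive but not elusive. It is neither monotone nor Borel, and Seeker wins its game in $\omega\cdot3+1$ turns. In [4, Section 7] they ask:

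- whether there is a natural example, and whether there is a Borel one;
- whether $\mathcal D_k$ is $\infty$-elusive for some $k\ge2$;
- whether the game is determined for all properties, and whether it is for all monotone ones.

**1.2. Results.** We say that a property has **rank** $\alpha$ if Seeker can win within $\alpha$ turns, while Hider has a winning strategy in each shorter game. A property of rank greater than $\omega$ is thus $\infty$-elusive but not elusive. Our first theorem answers the first three questions positively.

**Theorem 3.1.** *For every $k\ge2$, the property $\mathcal D_k$ has rank $\omega+2$.*

We then determine all possible ranks, and those of open properties. Recall that a monotone open property is one of the form "$G$ contains a member of $\mathcal F$", where $\mathcal F$ is a family of finite graphs.

**Theorem 5.1.** *Let $\omega\le\alpha\le\omega_1$. There is an open graph property of rank $\alpha$ if and only if $\alpha$ is not the successor of a limit ordinal. When it exists, it can be chosen monotone.*

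**Theorem 6.1.** *For every $\omega\le\alpha\le\omega_1$ there is a monotone Borel graph property of rank $\alpha$.*

The range cannot be enlarged and "open" cannot be lowered, since properties that are clopen or have finite rank are trivial (Remark 2.2).

Our last theorem, proved in ZFC, answers the remaining two questions negatively. It also covers the transfinite game of [3].

**Theorem 7.1.** *There is a monotone graph property such that, for every $\omega\le\alpha\le\omega_1$, neither player has a winning strategy in its game of length $\alpha$.*

**1.3. Paper outline.** Section 2 fixes the terminology and Section 3 treats minimum degree. Section 4 converts monotone set systems, which need no symmetry, into graph properties. Sections 5, 6 and 7 apply this construction to prove the other three theorems. Section 8 lists some questions.

## 2. Preliminaries

**2.1. The formal setting.** Let $I$ be a countably infinite set and $\mathcal A\subseteq2^I$, where $2^I$ is the power set with the product topology. We call $\mathcal A$ **monotone** if it is closed under supersets. A **graph property** is an isomorphism-invariant $\mathcal A$ with $I=[\mathbb N]^2=\{e_0,e_1,\dots\}$.

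As in [4], a **position** is a partition of $I$ into sets $G,R,W$ of green, red and white elements. Initially everything is white. In each turn Seeker plays a white element and Hider colors it green or red. Turns are numbered by ordinals starting from $0$, and $G_\beta,R_\beta,W_\beta$ describe the position after $\beta$ turns. Play goes on while there is a white element, so every run has countable length.

A **completion** of a position is a set $X$ with $G\subseteq X\subseteq G\cup W$. A position is **decisive** if $W\ne\emptyset$ and either all or none of its completions belong to $\mathcal A$.

**Definition 2.1.** For $\alpha\le\omega_1$, Seeker wins a run of the game $\Gamma_\alpha(\mathcal A)$ if a decisive position occurs after at most $\alpha$ turns. Otherwise Hider wins. We say that $\mathcal A$ has **rank** $\alpha$ if Seeker has a winning strategy in $\Gamma_\alpha(\mathcal A)$ and Hider has one in $\Gamma_\beta(\mathcal A)$ for every $\beta<\alpha$.

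The transfinite game of [3] is $\Gamma_{\omega_1}$. A decisive position reached at a finite time can be kept decisive until time $\omega$. So in $\Gamma_\omega$ it suffices to consider final positions, and this game is equivalent to that of [4].

**2.2. Basic observations and definitions.**

**Remark 2.2.** If a graph property is clopen or has finite rank, then it depends only on a finite set of pairs. By invariance it also depends only on a disjoint set of pairs, so it is trivial.

**Definition 2.3.** A white element is **irrelevant** if adding it to a completion never changes membership in $\mathcal A$.

Once there is an irrelevant element, Seeker wins within $\omega$ further turns by playing all the other white elements.

**Definition 2.4.** A position is **tight** if $G\notin\mathcal A$, and either $W=\emptyset$ or $G\cup W\in\mathcal A$.

Tight positions are not decisive.

## 3. Minimum degree

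**Theorem 3.1.** *For every $k\ge2$, the property $\mathcal D_k$ has rank $\omega+2$.*

*Proof.* Call a vertex *saturated* if its green degree is at least $k$.

**(1) Hider wins $\Gamma_{\omega+1}(\mathcal D_k)$.** Give every vertex $c>0$ a *parent* smaller than $c$, so that every vertex has infinitely many children. Each white edge will be *owned* by one of its endpoints, initially the larger one. The *load* $\mu(z)$ is the green degree of $z$ plus the number of white edges it owns. During the first $\omega$ turns Hider follows two rules.

- *Coloring.* An edge $zc$, where $c$ is a child of $z$, is colored green if $\mu(z)<k$ and $c$ has never collected. In all other cases the answer is red.
- *Collecting.* Suppose that after a turn the two least-indexed white edges share a vertex $u$, which has green degree $k-1$ and owns a white edge. Then $u$ *collects*: it becomes the owner of all white edges $uv$ for which $v$ has green degree $k-1$.

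Since $k\ge2$, loads stay finite. Collecting is needed only for the extra turn. The first rule alone wins $\Gamma_\omega$, by the same argument.

**Claim 1.** A saturated vertex never owns a white edge.

Saturated vertices do not collect, so it suffices to consider the turn in which a vertex $x$ becomes saturated. If this happens through an edge to a child, then $\mu(x)<k$ beforehand, so $x$ owned nothing.

Suppose it happens through the edge to its parent $z$. Then $x$ has never collected and $\mu(z)<k$. The edge $zx$ was owned by $x$, since otherwise $z$ would have collected it and would have load at least $k$. As $k\ge2$, the vertex $x$ already has a green edge to a child. Right after the last such edge was colored we had $\mu(x)\le k$, and $\mu(x)$ has not increased since. Thus $zx$ was the only edge owned by $x$, which proves the claim.

We may assume $W_\omega\ne\emptyset$. Then the least-indexed white edge is eventually constant, so only finitely many vertices ever collect.

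**Claim 2.** Suppose $z$ collects only finitely often and has finite degree in $G_\omega\cup W_\omega$. Then from some turn on, $z$ owns a fixed subset of $W_\omega$ and $\mu(z)\ge k$.

Eventually the finite set owned by $z$ can only shrink, so it stabilizes, as does the green degree of $z$. Afterwards, infinitely many edges from $z$ to children that never collect are colored red. Hence $\mu(z)\ge k$, which proves the claim.

A vertex that collects infinitely often has green degree $k-1$ and lies on the least-indexed edge of $W_\omega$. Together with Claim 2, this gives $G_\omega\cup W_\omega\in\mathcal D_k$. By Claim 1, each edge of $W_\omega$ has an unsaturated endpoint, so $G_\omega\notin\mathcal D_k$. Thus Hider wins $\Gamma_\omega$.

Let Seeker play $d$ in turn $\omega$. We may assume $|W_\omega|\ge2$. Hider wins by answering green if $G_\omega\cup\{d\}\notin\mathcal D_k$, and by answering red if $(G_\omega\cup W_\omega)\setminus\{d\}\in\mathcal D_k$.

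Suppose neither applies. Then all vertices outside $d$ are saturated, and $d=uv$, where $v$ has green degree $k-1$ and lies on no other white edge. By Claim 1, the other edges of $W_\omega$ all contain $u$ and are eventually owned by $u$, and $u$ has green degree $k-1$. So from some turn on, $u$ collects after every turn and owns $d$, while $v$ does not collect. This contradicts Claim 2 for $v$.

**(2) Seeker wins $\Gamma_{\omega+2}(\mathcal D_k)$.** That she wins eventually is due to [3]. To get the bound we adapt the strategy for $\mathcal D_1$ from [4]. Note that a white edge between saturated vertices is irrelevant.

Seeker sets aside an edge $f$. Call a vertex *fresh* if it is not on $f$ and all its edges are white. She picks a fresh $s$ and plays its edges in order until $s$ is saturated. Then she picks a fresh $y$ and plays its edges other than $ys$ in order until $y$ has green degree $k-1$. If either step lasts forever, she wins at time $\omega$.

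Now she proceeds in stages. In each stage she picks a fresh $x$ and plays the white edges other than $f,ys,yx$ in order, until $x$ or $y$ is saturated. If $y$ is saturated, then $ys$ is irrelevant. If $x$ is saturated, she plays $ys$. A green answer makes $yx$ irrelevant. After a red answer she starts a new stage with $x$ in the role of $s$.

If there are infinitely many stages, then $W_\omega=\{f\}$ and $y$ has green degree $k-1$, so she wins. If a stage lasts forever, then $W_\omega=\{f,ys,yx\}$ and $x$ is unsaturated. She plays $f$ and $yx$. If $yx$ is red, then $\mathcal D_k$ fails at $x$. If it is green, then $ys$ is irrelevant. ∎

## 4. From set systems to graph properties

We encode a subset of $\mathbb N$ as the neighborhood of one vertex, while a tree on the other vertices supplies the numbering. Recognizing special vertices by their degrees is an idea used in [4, Section 5], and earlier for the scorpion graphs of [1]. Here we must also preserve monotonicity, openness and the exact length of the game.

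**Definition 4.1.** A **flaw** in a graph is any of the following:

- a cycle;
- a vertex of degree at least $11$;
- two vertices of degree at least $5$;
- two paths of the same even length $\ell\ge4$ from a vertex of degree at least $5$ to distinct vertices.

In a flawless graph, the vertex of degree at least $5$, if there is one, is the **root**. The vertices in its component are **attached**. We write $v_n$ for the vertex at distance $2n+4$ from the root, if there is one. All other attached vertices are **idle**.

A flaw is witnessed by finitely many edges and survives the addition of edges. If edges are added without creating a flaw, then each $v_n$ keeps its name and idle vertices stay idle. If infinitely many vertices are attached, then every $v_n$ exists.

Throughout this section, $\mathcal A\subseteq2^{\mathbb N}$ is monotone and $\emptyset\notin\mathcal A$.

**Definition 4.2.** Let $H$ be a graph on $\mathbb N$ and $p$ a vertex. If $H-p$ is flawless, we apply Definition 4.1 to $H-p$ and put
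$$X(H,p)=\{n:\ v_n\text{ exists and }pv_n\in H\}.$$
We call $p$ **satisfied** if $H-p$ has a flaw, or it is flawless and one of the following holds:

- $p$ has at least $13$ idle neighbors;
- $p$ has at least $12$ idle neighbors and $X(H,p)\in\mathcal A$.

Let $\mathcal S(\mathcal A)$ be the graph property "every vertex is satisfied".

The following two facts are immediate.

(a) If $H-p$ is flawless and $\deg_H(p)\le12$, then $p$ is not satisfied.

(b) If $\deg_H(p)\ge12$, then every vertex other than $p$ is satisfied.

**Lemma 4.3.** *The property $\mathcal S(\mathcal A)$ is monotone. It is Borel if $\mathcal A$ is Borel, and open if $\mathcal A$ is open.*

*Proof.* The first two statements follow from the definition and the remarks after Definition 4.1.

If $\mathcal A$ is open, then each of its members has a finite subset in $\mathcal A$. Hence the satisfaction of a vertex is witnessed by finitely many edges. By (a), any $H\in\mathcal S(\mathcal A)$ has a flaw. A finite witness of this flaw satisfies all vertices outside it. Adding witnesses for the finitely many remaining vertices gives a finite subset of $H$ that belongs to $\mathcal S(\mathcal A)$. ∎

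**Lemma 4.4.** *There are distinct edges $f_0,f_1,\dots$ and a rule for answering all other edges, both independent of $\mathcal A$, with the following property. If Hider obeys the rule and the position induced on the $f_n$ is tight for $\mathcal A$, then the whole position is tight for $\mathcal S(\mathcal A)$.*

*Proof.* Fix a vertex $p$. Let $K$ be a graph spanning $\mathbb N\setminus\{p\}$ that consists of the $4$-cycles $s_ia_is_{i+1}b_i$ for $i\in\mathbb N$, together with four triangles at $s_0$ whose other vertices are new and distinct.

Deleting one edge from each of these cycles leaves a spanning tree. In any such tree $s_0$ has degree between $5$ and $10$, and all other degrees are at most $4$. Moreover, $s_{n+2}$ is the only vertex at distance $2n+4$ from $s_0$. So the tree is flawless and $v_n=s_{n+2}$.

Put $f_n=ps_{n+2}$. The rule is as follows.

- An edge of $K$ is colored green unless it is the last white edge of its cycle.
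- All other edges avoiding $p$ are colored red.
- Among the edges at $p$ other than the $f_n$, the first $12$ played are colored green and the rest red.

At any time there is a spanning tree $T$ as above with $G-p\subseteq T\subseteq G\cup W$. So $G-p$ is flawless, $p$ has at most $12$ idle neighbors in $G$, and $X(G,p)\subseteq\{n:f_n\in G\}\notin\mathcal A$. Hence $G\notin\mathcal S(\mathcal A)$.

Let $W\ne\emptyset$ and $H=G\cup W$. By (b), we only need to show that $p$ is satisfied in $H$. If a white edge avoids $p$, then $H-p$ contains a cycle. Otherwise $H-p=T$. If an edge at $p$ other than the $f_n$ is white, then $p$ has at least $13$ idle neighbors in $H$. In the remaining case it has $12$ and some $f_n$ is white, so $X(H,p)\in\mathcal A$ by tightness. ∎

**Lemma 4.5.** *Seeker has a strategy, independent of $\mathcal A$, that either wins $\Gamma_\omega(\mathcal S(\mathcal A))$ or produces a vertex of green degree $12$ in finitely many turns.*

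*Proof.* Until such a vertex appears, let $q$ be the least vertex for which $G-q$ is flawless. If there is none, the position is decisive. Otherwise Seeker protects the least-indexed white edge at $q$ and plays the least-indexed other white edge.

Suppose this goes on forever. The vertex $q$ never decreases. It equals $0$ while $G$ is flawless, and afterwards it lies in a fixed finite witness of a flaw. So $q$ and the protected edge $e$ stabilize, and $W_\omega=\{e\}$. By (a), $q$ is not satisfied in $G_\omega\cup\{e\}$, so Seeker wins. ∎

We call a vertex $p$ produced in this way the **hub**. From then on, "attached", "idle" and $v_n$ refer to the current graph $G-p$. If this graph acquires a flaw at a finite time, then Seeker has won by (b). An edge is **routine** if it avoids $p$ or joins $p$ to an idle vertex. Fact (b) also gives the following.

**Observation 4.6.** Suppose $G-p$ is flawless and all routine edges are colored. Then for completions $H$, the statement $H\in\mathcal S(\mathcal A)$ is always true, always false, or equivalent to $X(H,p)\in\mathcal A$.

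**Proposition 4.7.** *Let $J$ be countably infinite, let $\mathcal B\subseteq2^J$ be monotone with $\emptyset\notin\mathcal B$, and let $\gamma\le\omega_1$. Assume the following about the game for $\mathcal B$.*

*(S) There is $Q\subseteq J$ such that from every position with white set $J\setminus Q$, Seeker can force a decisive position within $\gamma$ turns.*

*(H) For every $\beta<\omega+\gamma$, Hider can keep the position tight from the start through the first $\beta$ turns.*

*Then there is a monotone graph property of rank $\omega+\gamma$. It is open if $\mathcal B$ is open, and Borel if $\mathcal B$ is Borel.*

*Proof.* Split $\mathbb N$ into copies $J_0,J_1,\dots$ of $J$, with corresponding subsets $Q_m$. Let $X\in\mathcal A$ if for some $m$ the set $X\cap J_m$ corresponds to a member of $\mathcal B$. By Lemma 4.3, it suffices to show that $\mathcal S(\mathcal A)$ has rank $\omega+\gamma$.

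For $\beta<\omega+\gamma$, Hider applies (H) in each copy separately. This keeps the position tight for $\mathcal A$, so he wins $\Gamma_\beta(\mathcal S(\mathcal A))$ by Lemma 4.4.

Seeker first obtains a hub $p$ by Lemma 4.5. Call $J_m$ *clean* if no existing edge $pv_n$ with $n\in J_m\setminus Q_m$ is colored. At finite times there is a clean copy. She selects one, say $J_m$, and keeps playing the least-indexed white edge that is routine or has the form $pv_n$ with $n\notin J_m\setminus Q_m$.

If the selected copy stops being clean, she selects another. This happens only when a vertex becomes attached whose edge to $p$ was played before the hub was found. So it happens finitely often.

Unless she has already won, after $\omega$ turns Observation 4.6 applies, and an existing edge $pv_n$ is white exactly when $n\in J_m\setminus Q_m$, for the final choice of $m$. She now follows (S) in $J_m$, supplying the answer red herself for every $n$ such that $v_n$ does not exist. Within $\gamma$ more turns, membership in $\mathcal S(\mathcal A)$ is determined.

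A white edge remains. This is clear if all $v_n$ exist. Otherwise only finitely many vertices are attached, so all but finitely many edges at $p$ are white. ∎

## 5. The ranks of open properties

**Theorem 5.1.** *Let $\omega\le\alpha\le\omega_1$. There is an open graph property of rank $\alpha$ if and only if $\alpha$ is not the successor of a limit ordinal. When it exists, it can be chosen monotone.*

This follows from Proposition 4.7 and the three lemmas below.

For a countable graph $\Delta$, let $\mathcal B(\Delta)$ consist of the vertex sets that are not cliques. This family is open and monotone, and it omits $\emptyset$. In its game the players color the *vertices* of $\Delta$. This is an infinite version of the game on simplicial complexes in [6]. The pruning of leaves below is a case of dismantling [7]. Rayless trees were used to realize ordinal game values in a different game in [2].

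Let $T_0$ be a single vertex. For $0<\xi<\omega_1$, form $T_\xi$ by joining a new root to the roots of countably infinitely many copies of each $T_\eta$ with $\eta<\xi$. The root of a copy of $T_\eta$ in this construction has *height* $\eta$.

**Lemma 5.2.** *Let $\omega+\gamma=\omega\xi+n$, where $1\le\xi<\omega_1$ and $n\in\mathbb N\setminus\{1\}$. Let $T$ consist of $n+1$ disjoint copies of $T_\xi$ whose roots form a path $r_0\dots r_n$. Then $\mathcal B(T)$ satisfies (S) and (H).*

*Proof.* **(S)** Root $T$ at $r_n$, and let $Q$ be the set of vertices of height $0$. Seeker plays the vertices of heights $1\le\eta<\xi$ in increasing order of height, using $\omega$ turns for each height. Then she plays $r_0,\dots,r_{n-1}$. This takes $\gamma$ turns, and each vertex precedes its parent.

If everything is red, then $r_n$ is irrelevant. Otherwise let $z$ be the first green vertex, taking any green vertex of $Q$ if there is one. Let $u$ be its parent. All other neighbors of $z$ are red, so a completion is a clique exactly when it is contained in $\{z,u\}$. Thus $u$ is irrelevant. If $u\ne r_n$, Seeker plays $r_n$ in place of $u$.

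**(H)** Call a move $z$ a *mistake* if the number of white neighbors of $z$ is not exactly one. Hider answers red until the first mistake $z$, which he colors green. Afterwards he colors green only the next neighbor of $z$ that is played, if any.

From the mistake on, all positions are tight. Indeed, $G$ is always a clique. If $z$ had no white neighbor, then no white vertex is adjacent to $z$. If it had at least two, they are nonadjacent, and they stay white until one of them turns green. After that $G$ is an edge, hence a maximal clique.

Suppose no mistake has been made. Then a vertex is played only after all but at most one of its children. By induction, a vertex of height $\eta$ is not played before turn $\omega\eta$. So after $\omega\eta+j$ turns, where $\eta<\xi$ and $j<\omega$, infinitely many vertices of height $\eta$ are white and the position is tight. This settles the case $n=0$.

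Let $n\ge2$. All the $r_i$ are white after $\omega\xi$ turns, so at least three are white after $\omega\xi+(n-2)$ turns. If there has been no mistake by then, Hider answers the next move green. The position after $\omega\xi+(n-1)$ turns is then still tight. ∎

To reach $\omega_1$, we let Hider choose the tree. A second game allows Seeker to win if his tree has an infinite branch.

**Lemma 5.3.** *There is a countable graph $\Delta$ such that $\mathcal B(\Delta)$ satisfies (S) and (H) with $\gamma=\omega_1$.*

*Proof.* Let $N=\mathbb N^{<\omega}$, ordered by extension. The graph $\Delta$ has the following parts.

- The *tree part* is $N\times\{0\}$, with each sequence joined to its immediate extensions.
- The *chain part* is $(N\times\{1\})\cup\{y\}$, with comparable elements joined. The element $y$ is incomparable with all the others.
- For each nonempty $s\in N$ there is a part $C_s$ of four independent vertices: two *keep* vertices and two *cut* vertices.

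Vertices in different parts are adjacent, except that the cut vertices of $C_s$ are not adjacent to $(t,0)$ and $(t,1)$ for $t\supseteq s$.

**(S)** Take $Q=\emptyset$. Seeker plays all the sets $C_s$. Let $T$ be the nonempty tree of those $t$ for which no $C_s$ with $s\subseteq t$ has a green cut vertex. She then plays all $(t,i)$ with $t\notin T$. If $G$ is not a clique, she has won. Otherwise all these $(t,i)$ are red, and non-red vertices in different parts are adjacent. So it suffices to make a vertex irrelevant within its own part.

If $T$ is well-founded, she plays its non-root vertices in the tree part so that each precedes its parent. As in Lemma 5.2, the parent of the first green vertex is irrelevant. If there is no green vertex, the root is irrelevant.

Suppose $T$ has an infinite branch $\emptyset=t_0\subset t_1\subset\cdots$. In the chain part she plays the elements of $T$ off the branch, and then $t_0,t_1,\dots$. If the first green element is off the branch, then $t_0$ is irrelevant. If it is $t_i$, then $t_{i+1}$ is irrelevant. If there is none, then $y$ is irrelevant.

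**(H)** Given $\beta<\omega_1$, choose $\xi$ with $\omega\xi>\beta$, and a tree $T\subseteq N$ isomorphic to $T_\xi$ as a rooted tree. In $C_s$, Hider selects the keep pair if $s\in T$ and the cut pair otherwise. He colors green the first played vertex of that pair, and nothing else in $C_s$. He colors all $(t,i)$ with $t\notin T$ red. On $T\times\{0\}$ he follows Lemma 5.2.

**Claim.** Hider can keep the game on the poset $P=(T\times\{1\})\cup\{y\}$ tight forever.

Let $L$ be the set of white elements of $P$ comparable with all its green elements. He colors $z$ green exactly when $z$ is minimal in $L$ and $L_{>z}=\{w\in L:w>z\}$ does not have exactly one minimal element. The green elements form a chain, so there are finitely many.

We check that $L$ never has exactly one minimal element. Initially it has two. A green answer replaces $L$ by $L_{>z}$. A red answer either keeps the minimal elements or replaces one of them by a single larger element. Since $P$ has no infinite chain, each sequence of such replacements is finite. So the condition persists at limit turns too.

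Thus, if there is a white element, then either it is incomparable with a green one, or $L$ contains two incomparable elements. This proves the claim.

The whole green set is a clique throughout the first $\beta$ turns. If $C_s$ has a white vertex, then it has two non-red vertices. If $(t,i)$ is white and $t\notin T$, then it is nonadjacent to a non-red cut vertex of $C_t$. Any other white vertex lies in one of the two tight subgames. Hence the position is tight. ∎

**Lemma 5.4.** *Let $\mathcal S$ be an open graph property and $\lambda$ a countable limit ordinal. If Seeker has a winning strategy in $\Gamma_{\lambda+1}(\mathcal S)$, then she has one in $\Gamma_\lambda(\mathcal S)$.*

*Proof.* We may assume $\mathcal S$ is nontrivial. Call a white edge *critical* if one of its two colors would put all completions in $\mathcal S$. A critical edge stays critical while it is white. By compactness, an edge that is critical at a limit time was critical earlier. Likewise, if all completions lie in $\mathcal S$ at a limit time, then they did so earlier.

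Let $\sigma$ win $\Gamma_{\lambda+1}(\mathcal S)$, and let $\beta_0<\beta_1<\cdots$ be cofinal in $\lambda$. Seeker simulates a run of $\sigma$, putting its questions to Hider. Before simulated turn $\beta_n$, she also plays those unplayed edges among $e_0,\dots,e_n$ that are critical in the simulated position. She passes their colors to $\sigma$ only if it asks for them.

She stops when the simulation becomes decisive or has lasted $\lambda$ turns. Only finitely many extra moves precede each simulated turn, so the real run has length at most $\lambda$. We show that its last position is decisive.

**Case 1.** The simulation is decisive, with no completion in $\mathcal S$. Its white edges were never critical, so they are white in the real run.

**Case 2.** The simulation is decisive, with all completions in $\mathcal S$. This first happened at a successor step, through the coloring of a critical edge. Just before that step, some white edge was not critical. Otherwise Hider could defeat $\sigma$ by following a completion outside $\mathcal S$, since changing any one white edge of that completion puts it in $\mathcal S$. This noncritical edge is still white in the real run.

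**Case 3.** The simulation is not decisive after $\lambda$ turns. Let $e$ be the next move of $\sigma$. Its two colors give decisive positions with opposite verdicts. So $e$ is critical, there are other white edges, and none of them is critical. In the real run $e$ has therefore been played, and the others are white. ∎

## 6. Successors of limit ordinals

**Theorem 6.1.** *For every $\omega\le\alpha\le\omega_1$ there is a monotone Borel graph property of rank $\alpha$.*

We first describe a class of set systems, which is used again in Section 7.

A **cell** has four elements, with *values* $0,1,2,3$. A **box** consists of four cells in a fixed order. The ground set is a disjoint union of countably infinitely many boxes and a countable set $Y$ of **spare** elements. A **transversal** consists of one element from each cell.

If a set meets the four cells of a box once each, in values $c_0,\dots,c_3$, then the **message** of the box is
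$$(c_1-c_0,\ c_2-c_0,\ c_3-c_0)\bmod 2,$$
read as a number in $\{0,\dots,7\}$.

Let $F$ assign a subset of $Y$ to each transversal, so that transversals differing in finitely many cells get the same subset. Put $X\in\mathcal A_F$ if $X$ meets all but finitely many cells and one of the following holds:

- $X$ meets some cell at least twice;
- $X\cap Y\not\subseteq F(c)$ for some transversal $c\supseteq X\setminus Y$.

The choice of $c$ does not matter. The family $\mathcal A_F$ is monotone and has only infinite members. It is Borel if $F$ is Borel.

**Hider's box strategy.** He colors all spare elements red. When Seeker first plays an element of a box, we say that she *opens* the box. Hider colors that element green, and its value is the **key** of the box. He then chooses any message. This prescribes a parity for each of the other three cells, in which he colors green the first played element of that parity. All other answers are red.

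Under this strategy $G\notin\mathcal A_F$. Every cell has a non-red element, and a cell with a white element has at least two. This gives the following.

**Observation 6.2.** Under the box strategy the position is tight, unless all boxes are fully colored and $\emptyset\ne W\subseteq F(G)$. In that case $G$ is a transversal carrying the chosen messages.

**Seeker's veto.** To play a white box *vetoing* $j$, Seeker goes through its cells, playing the element of value $j$ last in each. If the first three answers in a cell are red, we say that Hider *defies* the veto. The fourth element is then irrelevant by the invariance of $F$, and Seeker wins by playing everything else instead. If he does not defy the veto, then every cell of the box gets a green element of value other than $j$.

*Proof of Theorem 6.1.* By Theorem 5.1, we may assume $\alpha=\lambda+1$ for a countable limit ordinal $\lambda$. Write $\lambda=\omega+\gamma$.

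**Outline.** Messages below $4$ punish Seeker for opening boxes out of order, so that the boxes occupy her for $\lambda$ turns. Only then can she tell which of two spare elements to play.

**Detailed proof.** Index the boxes by $\mathbb N\times\lambda$, and call $\{m\}\times\lambda$ a *row*. Let $Y=\{a,b\}$. Given a transversal $c$, call row $m$ *spoiled* if it has a message below $4$ and the following holds. If the first such message is $j$, carried by the box $(m,\beta)$, then $c$ takes the value $j$ in some box $(m,\delta)$ with $\delta>\beta$ and $\delta\ge\omega$.

Put $F(c)=\emptyset$ if infinitely many rows are spoiled. Otherwise put $F(c)=\{a\}$ if infinitely many boxes have message $4$, and $F(c)=\{b\}$ if not. This map is Borel and invariant under finite changes. We verify the hypotheses of Proposition 4.7 for $\mathcal A_F$ and $\gamma+1$.

**(S)** Let $Q$ be the union of the boxes $(m,\beta)$ with $\beta<\omega$. Seeker plays the other boxes so that each row is played in increasing order. By interleaving the rows on each interval $[\omega\eta,\omega\eta+\omega)$, she does this in $\gamma$ turns. In each box she vetoes the first message below $4$ in its row so far, or $0$ if there is none. If Hider defies a veto, she wins within $\gamma$ turns, as $\gamma$ is then a limit ordinal.

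Otherwise only $a$ and $b$ are white after $\gamma$ turns. If $G$ misses infinitely many cells or meets a cell twice, the position is decisive. If not, extend $G$ to a transversal $c$. A row in which $G$ misses no cell is not spoiled, so $F(c)$ is a singleton. Its element is irrelevant, and Seeker wins by playing the other one.

**(H)** Hider uses the box strategy. Suppose $(m,\beta)$ is being opened. If he has not yet chosen a message below $4$ in this row, and some box $(m,\delta)$ with $\delta>\beta$ and $\delta\ge\omega$ is already open, then he chooses the key of that box as the message. This ensures that the row will be spoiled. Otherwise he chooses $4$ if $a$ has been played, and $5$ if not.

Suppose a position after at most $\lambda$ turns is not tight. By Observation 6.2, all boxes are colored and $\emptyset\ne W\subseteq F(G)$. So some row $m$ is not spoiled, and hence has no message below $4$. In this row, each box $(m,\delta)$ with $\delta\ge\omega$ was opened after all the preceding ones. By induction it was not opened before turn $\delta$. Thus infinitely many boxes of the row were opened after any given turn below $\lambda$. For $\lambda=\omega$ this last statement is automatic.

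If $a$ has been played, it follows that $F(G)=\{a\}$. If $a$ is white, then no message is $4$ and $F(G)=\{b\}$. Both contradict $\emptyset\ne W\subseteq F(G)$. ∎

## 7. Determinacy

By [4, Section 6], the game $\Gamma_\omega(\mathcal S)$ is determined for every monotone Borel property $\mathcal S$. We show that the Borel assumption cannot be dropped.

**Theorem 7.1.** *There is a monotone graph property such that, for every $\omega\le\alpha\le\omega_1$, neither player has a winning strategy in its game of length $\alpha$.*

*Proof.* **Outline.** We diagonalize against strategies, following Gale and Stewart [5]. Seeker has more than continuum many transfinite strategies, but only the first $\omega$ boxes she opens will matter.

**Detailed proof.** Index the boxes by $\mathbb N$, let $Y=\{y_0,y_1,\dots\}$, and identify the ground set with $\mathbb N$. Write $=^*$ for equality at all but finitely many places, and $[h]$ for the $=^*$-class of $h\in8^{\mathbb N}$.

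We will construct a map $\Phi$ from these classes to $4^{\mathbb N}$. For a transversal $c$ with message sequence $h$, put $F(c)=\emptyset$ if $c$ takes the value $\Phi([h])(i)$ in box $i$ for infinitely many $i$. Otherwise put $F(c)=Y$. Our property is $\mathcal S(\mathcal A_F)$. It suffices to defeat all strategies of Seeker in $\Gamma_{\omega_1}$ and all strategies of Hider in $\Gamma_\omega$.

**(1) Strategies of Seeker.** Let Hider obey Lemma 4.4 and use the box strategy on the edges $f_n$. His only choices are the messages. So a strategy $\sigma$ of Seeker induces a map $\tilde\sigma:8^{<\omega}\to\mathbb N\times4$, which gives the next box opened and its key in terms of the messages chosen so far. There are at most $2^{\aleph_0}$ such maps.

Let Hider give each box $i$ the message $h(i)$, for a fixed $h\in8^{\mathbb N}$. Then $\tilde\sigma$ and $h$ determine the first $\omega$ boxes opened and their keys. Let $\kappa(\tilde\sigma,h)\in4^{\mathbb N}$ record these keys, with $0$ at all other boxes. By Observation 6.2 and Lemma 4.4, the strategy $\sigma$ is not winning provided that
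$$\Phi([h])=\kappa(\tilde\sigma,h)\quad\text{for some }h.\tag{1}$$

**(2) Strategies of Hider.** Fix a strategy $\tau$ in $\Gamma_\omega$. For each $w\in4^{\mathbb N}$ we define a run against $\tau$ that does not depend on $\Phi$.

Seeker obtains a hub $p$ by Lemma 4.5. Thereafter she plays the least-indexed white routine edge in every second turn, and also whenever she is waiting. Once $v_n$ exists, she identifies the element $n$ of the ground set with the edge $pv_n$. She waits until some white spare element $y^*$ exists, and sets it aside. Then for $i=0,1,\dots$ she does the following.

- She waits until $y_i$ and all elements of box $i$ exist.
- She plays $y_i$, unless it is colored or equals $y^*$.
- If box $i$ is white, she plays it vetoing $w(i)$. Otherwise she plays its remaining elements in a fixed order. The latter happens for only finitely many $i$.

She wins regardless of $\Phi$ if no hub appears, if $G-p$ acquires a flaw, or if Hider defies a veto. The same holds if she waits forever. In that case only finitely many vertices are attached, so white edges remain and $X(H,p)$ is finite for every completion $H$. The position is then decisive by Observation 4.6.

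We may therefore assume that none of these events occurs for any $w$. Let $h_w(i)$ be the message of box $i$ in the run, or $0$ if it has none. Since $h_w(i)$ depends only on $w(0),\dots,w(i)$, the map $w\mapsto h_w$ is continuous.

**Claim.** The strategy $\tau$ is not winning provided that
$$\Phi([h_w])=^*w\quad\text{for some }w.\tag{2}$$

At the end of the run for this $w$, the element $y^*$ is the only white element of the ground set, and all but finitely many cells have a green element. If some cell has two, then both completions belong to $\mathcal A_F$. Otherwise the green box elements extend to a transversal $c$. Its message sequence lies in $[h_w]$, and it avoids the value $w(i)$ in box $i$ for all but finitely many $i$. Thus $F(c)=Y$, and neither completion belongs to $\mathcal A_F$. By Observation 4.6 Seeker wins, which proves the claim.

If $\{h_w:w\in4^{\mathbb N}\}$ is countable, then (2) holds for every $\Phi$. Indeed, by the Baire Category Theorem, $h_w$ has a constant value $h$ on some nonempty open set, and that set contains a finite modification of $\Phi([h])$. Otherwise $\{h_w:w\in4^{\mathbb N}\}$ is an uncountable compact set, so it meets $2^{\aleph_0}$ classes.

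**(3) The construction.** We are left with at most $2^{\aleph_0}$ requirements of the forms (1) and (2). Each can be met by setting $\Phi$ suitably on any one of $2^{\aleph_0}$ classes. Enumerate the requirements in order type at most $2^{\aleph_0}$, and meet each on a class not used before. Define $\Phi$ arbitrarily on the remaining classes. ∎

## 8. Open problems

The open properties of Theorem 5.1 are defined by infinite families of finite graphs.

**Question 8.1.** Is there a finite graph $H$ such that containing $H$ is $\infty$-elusive but not elusive?

By Lemma 5.4, a property of rank $\lambda+1$ is neither open nor closed.

**Question 8.2.** Is there a monotone $\mathbf\Delta^0_2$ graph property of rank $\lambda+1$ for every countable limit ordinal $\lambda$?

The property in Theorem 7.1 is necessarily non-Borel.

**Question 8.3.** Does ZFC prove that $\Gamma_\omega(\mathcal S)$ is determined for every Borel graph property $\mathcal S$?
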